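\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Hankel forms and vector fields on the line]{Hankel forms in two variables, oriented Gorenstein schemes and vector fields on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

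\begin{document}

\begin{abstract}
Let $G_n$ be the space of linear functionals on $\CC[x,y]$ whose Hankel form has rank $n$. Equivalently, $G_n$ is the Hilbert scheme of oriented Gorenstein subschemes of length $n$ of the plane. Its analogue in one variable is the space of based rational functions of degree $n$. For every $n$ we determine the Betti numbers, the mixed Hodge numbers and the rational cohomology ring of $G_n$. The answer is a closed formula, obtained by identifying each weight-graded piece with a part of the homology of a Lie algebra of vector fields on the line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the topology of spaces of Hankel forms of finite rank. These forms describe linear recurrent arrays and polynomial-exponential functions \cite{Mo}, and in algebraic geometry they appear as finite Gorenstein schemes with an orientation \cite{HJNY}. In one variable, the homology of the space of forms of given rank is classical. In two variables the problem has, to our knowledge, remained open. We solve it with rational coefficients, in all ranks and all cohomological degrees.

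\subsection{On the oriented Gorenstein Hilbert scheme of the plane}

Put $A=\CC[x,y]$. Let $G_n$ be the variety of pairs $(I,\phi)$, where $I\subset A$ is an ideal of colength $n$ and $\phi:A/I\to\CC$ is a functional such that the form $(a,b)\mapsto\phi(ab)$ is nondegenerate on $A/I$. It is a smooth irreducible variety of dimension $3n$. The ideal $I$ is the radical of the Hankel form $\phi(ab)$ on $A$, so the points of $G_n$ are just the functionals on $A$ whose Hankel form has rank $n$.

\begin{definition}
Let $k\ge1$. A sequence of integers $(i_1,\dots,i_q)$ is \emph{$k$-main} if it is empty, or if
\[
i_1\ge k,\qquad i_{a+1}-i_a\ge3,\qquad i_q\le 2k+3(q-1),
\]
where the last inequality is required to be strict when $i_1=k$.
\end{definition}

Throughout, cohomology has rational coefficients and $W$ is Deligne's weight filtration.

\begin{theorem}\label{thm:main}
Let $n\ge1$. The mixed Hodge structure on $H^*(G_n)$ is of Tate type, and the following statements hold.
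\begin{enumerate}
\item The dimension of $\gr^W_{2w}H^{2w-q}(G_n)$ is zero for $w>n$. For $0\le w\le n$ it is the number of $(n-w+1)$-main sequences with $q$ terms and sum $w$.
\item The first nonzero reduced cohomology group has degree $2\lfloor n/2\rfloor+1$ and dimension one.
\item The product of any two classes of positive degree is zero.
\item The weight $2n$ occurs if and only if $n$ is a pentagonal number $(3q^2\pm q)/2$. It then occurs exactly once, in degree $2n-q$.
\end{enumerate}
\end{theorem}

A generating function for these numbers is given in Corollary \ref{cor:series}.

\subsection{The classical case: rational functions of one variable}

By Kronecker's theorem, a functional $\phi$ on $\CC[x]$ has Hankel rank $n$ exactly when $\sum_{i\ge0}\phi(x^i)s^{-i-1}$ is a rational function of degree $n$. Brockett \cite{Br} raised the question of the topology of these spaces in linear systems theory. Segal \cite{Se} proved that they approximate a component of $\Omega^2S^2$, and Cohen, Cohen, Mann and Milgram \cite{CCMM} determined their stable homotopy types. Each of them has the rational homology of a circle.

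At the other extreme, Hoyois, Jelisiejew, Nardin and Yakerson \cite{HJNY} used the corresponding schemes in infinitely many variables to build geometric models of hermitian $K$-theory. For the plane, the cohomology of the full Hilbert scheme is known from the work of Ellingsrud--Str{\o}mme \cite{ES87}, Nakajima \cite{Na} and Grojnowski \cite{Gr}. It is pure, so it is determined by the class of the Hilbert scheme in the Grothendieck ring. The cohomology of $G_n$ is not pure, and the difficulty is to find the cancellations.

\subsection{The contribution of this paper}

Let $L_k=z^{k+1}\QQ[z]\partial_z$ be the Lie algebra of polynomial vector fields vanishing to order $k+1$ at the origin. Give $z^m$ and $e_m=z^{m+1}\partial_z$ degree $m$, and write a subscript $(m)$ for the part of degree $m$. Theorem \ref{thm:main} rests on the following geometric statement.

\begin{theorem}\label{thm:geo}
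For all integers $j,q\ge0$ there is an isomorphism
\[
\gr^W_{2(n-j)}H^{2(n-j)-q}(G_n)\;\cong\;H_q\big(L_1,\Sym^j(z\QQ[z])\big)_{(n)} .
\]
These pieces are of Tate type and they exhaust $\gr^WH^*(G_n)$.
\end{theorem}

The complement of $G_n$ in a vector bundle over the Hilbert scheme is the image of a proper map. We study the alternating homology of the fibre powers of this map, as Goryunov and Mond \cite{GM} did for finite maps. The fibre powers are singular, but a recursion reduces the dimension of their alternating homology to the number of Bia{\l}ynicki-Birula cells of the Hilbert scheme. A recursion of the same shape, with the marked point held fixed, underlies the formulas of Nakajima and Yoshioka \cite{NY}. We then give a basis of algebraic cycles and compute the differential. The resulting action of $L_1$ is a form of Lehn's Virasoro action \cite{Le}; see also \cite{MN}.

The second ingredient is algebraic.

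\begin{theorem}\label{thm:alg}
For all $j,q,n\ge0$,
\[
\dim H_q\big(L_1,\Sym^j(z\QQ[z])\big)_{(n)}=\dim H_q(L_{j+1})_{(n-j)}.
\]
\end{theorem}

Formulas of this kind, for tensor modules with nonresonant parameters, are due to Feigin and Fuks \cite{FF}. Since we need one particular integral value of the parameters, we give a full proof. It places $L_k$ at the origin of a graded family of Lie algebras and shows that all fibres of the family have homology of the same dimension. The right-hand side of Theorem \ref{thm:alg} was computed by Goncharova \cite{Go}.

\subsection{Organization}

Sections \ref{sec:hilb} and \ref{sec:lie} collect what we need about Hilbert schemes and Lie algebras. Section \ref{sec:alt} constructs the alternating complex and finds its size, and Section \ref{sec:diff} computes its differential. Section \ref{sec:family} studies the family of Lie algebras. The three theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:explicit} gives explicit formulas.

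\subsection{Open questions}

Alternating parts are taken with rational coefficients, so the method says nothing about torsion. It also does not give the Betti numbers of the Gorenstein locus without orientations. Finally, it would be interesting to know whether there is a similar formula in three variables, where the Gorenstein locus is still smooth but the Hilbert scheme is not.

\section{Hilbert schemes of points in the plane}\label{sec:hilb}

Let $H_n$ be the Hilbert scheme of ideals of colength $n$ in $A$, and let $\cT$ be the bundle with fibre $A/I$. Let $H_{n-1,n}$ be the scheme of pairs $I\subset I'$ of colengths $n$ and $n-1$, and let $\mathcal L$ be the line bundle with fibre $I'/I$. Both schemes are smooth of dimension $2n$ \cite{Fo,Ch}. We use the projections
\[
f:H_{n-1,n}\to H_n,\qquad f^+:H_{n,n+1}\to H_n,
\]
the first of which is proper. By a \emph{cluster} we mean a subscheme isomorphic to $\operatorname{Spec}\CC[s]/(s^m)$ with $m\ge1$. The clusters of length $m$ form an irreducible variety of dimension $m+1$, whose closure in $H_m$ we denote by $P_m$.

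We quote two facts.

\begin{theorem}[\cite{ES87}, \cite{ES98}, \cite{Na}]\label{thm:known}
The Bia{\l}ynicki-Birula decomposition paves $H_n$ by affine spaces, one for each partition of $n$. The class of $P_n$ in the Borel--Moore homology $H_*^{\BM}(H_n)$ is nonzero.
\end{theorem}

The next lemma is a sheaf version of Jiang's projectivization formula \cite{Ji}.

\begin{lemma}\label{lem:proj}
On $H_n$ we have $Rf^+_!\QQ\cong\QQ[-4]\oplus Rf_*\QQ[-2]$.
\end{lemma}

\begin{proof}
Work on $H_n\times\CC^2$, with coordinates $(a,b)$ on the second factor. The map
\[
\cT\oplus\cT\oplus\mathcal O\to\cT,\qquad (v_1,v_2,c)\mapsto (y-b)v_1-(x-a)v_2+c\cdot1
\]
is surjective, so its kernel $\cB$ is a bundle of rank $n+1$. Define $\sigma:\cT\to\cB$ by $\sigma(v)=((x-a)v,(y-b)v,0)$. By the Koszul resolution, its cokernel is the universal ideal. Its kernel at a point $(I,a,b)$ is the socle of $A/I$ at $(a,b)$. Thus $H_{n,n+1}$ parametrises the one-dimensional quotients of the pointwise cokernels of $\sigma$, and $H_{n-1,n}$ parametrises the lines in its pointwise kernels.

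Make the same two constructions for the tautological map on the total space $M$ of $\mathcal Hom(\cT,\cB)$. This gives proper maps $\pi^+$ and $\pi$ from smooth varieties to $M$. The stratum of $M$ on which the kernel has dimension $i$ has codimension $i(i+1)$, and the fibres over it are $\PP^i$ and $\PP^{i-1}$. Hence $\pi^+$ is semismall, with relevant strata $i=0,1$, while $\pi$ is a small resolution of the closure of the stratum $i=1$. The decomposition theorem \cite{BBD} gives
\[
R\pi^+_*\QQ\cong\QQ\oplus R\pi_*\QQ[-2].
\]
Restrict to the section $\sigma$ by proper base change, and push forward to $H_n$ with compact supports.
\end{proof}

\section{Lie algebras of vector fields on the line}\label{sec:lie}

Let $\fW=\QQ[z]\partial_z$ and $\Omega=\QQ[z]dz$, where $z^adz$ has degree $a+1$. We identify a vector field with its coefficient, so that $[u,v]=uv'-u'v$ and $v\cdot g\,dz=(vg)'dz$. Exterior differentiation is an isomorphism of graded $L_1$-modules $z\QQ[z]\cong\Omega$.

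The homology of a Lie algebra $\mathfrak g$ with coefficients in a module $V$ is computed by the Chevalley--Eilenberg complex $(\Lambda^\bullet\mathfrak g\otimes V,\partial)$. We fix signs so that Cartan's formula reads
\begin{equation}\label{eq:cartan}
\partial(v\wedge c)=v\cdot c-v\wedge\partial c,\qquad v\in\mathfrak g.
\end{equation}

\begin{theorem}[Goncharova \cite{Go}; see also \cite{We}]\label{thm:gon}
For $k\ge1$, the dimension of $H_q(L_k)_{(w)}$ is the number of $k$-main sequences with $q$ terms and sum $w$. In particular,
\[
\sum_{q\ge0}\dim H_q(L_k)\,u^q=\frac{1+u}{(1-u)^k}.
\]
\end{theorem}

\section{The alternating complex of the degenerate locus}\label{sec:alt}

\subsection{The spectral sequence}

Let $Y_n$ be the total space of $\cT^\vee$ over $H_n$, so that $G_n\subset Y_n$ is open. Let
\[
X_n=\{(I\subset I',\phi)\;:\;(I\subset I')\in H_{n-1,n},\ \phi\in(A/I')^\vee\}.
\]
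The radical of the form $\phi(ab)$ is the largest ideal of $A/I$ killed by $\phi$. It is nonzero exactly when it contains a one-dimensional ideal. So the proper map $X_n\to Y_n$ has image $Y_n\setminus G_n$.

Let $Z_{n,q}$ be the $q$-fold fibre product of $X_n$ over $Y_n$, with $Z_{n,0}=Y_n$. Its points are the tuples $(I;I_1,\dots,I_q;\phi)$ with $\dim I_a/I=1$ and $\phi(I_a)=0$. Set
\[
E_{n,q}=H_*^{\BM}(Z_{n,q})\otimes_{\fS_q}\sgn .
\]
The alternating sum of the push-forwards that forget one $I_a$ is a differential $d:E_{n,q}\to E_{n,q-1}$. It preserves the Borel--Moore degree.

\begin{lemma}\label{lem:ss}
There is a spectral sequence of mixed Hodge structures converging to $H^{\BM}_{q+s}(G_n)$ whose term $E^2_{q,s}$ is the part of $H_q(E_{n,\bullet},d)$ of Borel--Moore degree $s$.
\end{lemma}

\begin{proof}
Cohomological descent for the proper surjection $X_n\to Y_n\setminus G_n$ gives a spectral sequence $H^s_c(Z_{n,q})\Rightarrow H_c^{q+s}(G_n)$, $q\ge0$, of mixed Hodge structures \cite[\S\S5.3, 8.1, 8.3]{De}. We take its dual.

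It remains to see that passing to alternating parts does not change the second page. The assignment $\{1,\dots,q\}\mapsto H^{\BM}_s(Z_{n,q})$ is a contravariant functor $F$ on all finite sets. Consider the two complexes of covariant functors with terms $S\mapsto\QQ[S^q]$ and $S\mapsto\Lambda^q\QQ[S]$. The terms of the first are representable, and those of the second are direct summands of them. Both complexes are exact on nonempty sets and reduce to $\QQ$ on the empty set. They are therefore projective resolutions of the same functor, and the natural map between them is a homotopy equivalence. Now tensor this equivalence with $F$ over the category of finite sets.
\end{proof}

\subsection{The size of the complex}

Let $B$ be a variety, and let $P\to B\times\CC^2$ be a closed subvariety of a projective bundle whose fibres are linear subspaces, possibly empty. Let $P^{(q)}$ be the $q$-fold fibre product of $P$ over $B$. Call a tuple in $P^{(q)}$ \emph{independent} if, for each point of $\CC^2$, the entries lying over that point are linearly independent. The independent tuples form an open subset $P^{(q)}_\circ$.

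\begin{lemma}\label{lem:indep}
The map $H_c^*(P^{(q)}_\circ)\to H_c^*(P^{(q)})$ is an isomorphism on alternating parts.
\end{lemma}

\begin{proof}
By the Leray spectral sequence and base change, we may check this on the fibres of the invariant map to $B\times\Sym^q\CC^2$. Such a fibre is induced from a product of spaces $\PP(S_i)^{q_i}$, with the action of $\prod\fS_{q_i}$. By the K\"unneth formula we are reduced to a single space $\PP(S)^q$.

Stratify the dependent tuples by the dimension $r<q$ of their span, and map each stratum to the Grassmannian. It suffices to show that the space of spanning tuples in $(\PP^{r-1})^q$ has no alternating compactly supported cohomology when $r<q$. By induction on $r$, its alternating part is that of the whole of $(\PP^{r-1})^q$. This is $\Lambda^qH^*(\PP^{r-1})=0$.
\end{proof}

\begin{proposition}\label{prop:size}
For every $q\ge0$,
\[
\sum_{n\ge0}\dim E_{n,q}\,t^n=\prod_{i=1}^q\frac{t^i}{1-t^i}\;\prod_{m\ge1}\frac1{1-t^m}.
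\]
\end{proposition}

\begin{proof}
Let $D_{n,q}$ be the variety of tuples $(I;I_1,\dots,I_q)$ with $I\in H_n$, $\dim I_a/I=1$ and $\dim(\sum I_a)/I=q$. Let $a_{n,q}$ be the dimension of the alternating part of $H_c^*(D_{n,q})$. We apply Lemma \ref{lem:indep} three times.

For $X_n\to Y_n$, the independent locus is a vector bundle over $D_{n,q}$. Hence $\dim E_{n,q}=a_{n,q}$.

For $f$, the independent locus is $D_{n,q}$ itself. By the K\"unneth formula,
\[
a_{n,q}=\dim H_c^*(H_n,\Lambda^qRf_*\QQ).
\]

For $f^+$, the independent locus consists of the tuples $(J;J_1,\dots,J_q)$ with $J\in H_n$, $\dim J/J_a=1$ and $\dim J/\bigcap J_a=q$. Setting $I=\bigcap_aJ_a$ and $I_a=J\cap\bigcap_{b\ne a}J_b$ identifies it equivariantly with $D_{n+q,q}$. Hence
\[
a_{n+q,q}=\dim H_c^*(H_n,\Lambda^qRf^+_!\QQ).
\]

By Lemma \ref{lem:proj}, $\Lambda^qRf^+_!\QQ$ is the direct sum of a shift of $\Lambda^qRf_*\QQ$ and a shift of $\Lambda^{q-1}Rf_*\QQ$. Therefore
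\[
a_{n+q,q}=a_{n,q}+a_{n,q-1}\qquad(n\ge0,\ q\ge1).
\]
Moreover $a_{n,q}=0$ for $n<q$, and $a_{n,0}$ is the number of partitions of $n$ by Theorem \ref{thm:known}. The formula follows by induction on $q$.
\end{proof}

\section{Algebraic cycles and the differential}\label{sec:diff}

\subsection{A basis of the alternating complex}

Put $E=\bigoplus_{n,q}E_{n,q}$, with parity $q$. We first define a coproduct on $E$.

For an open subset $U\subset\CC^2$ in the classical topology, let $Z_{n,q}(U)$ be the locus on which $A/I$ is supported in $U$. If $U$ is a ball, then dilations about its centre identify the complement of $Z_{n,q}(U)$ with the product of a space and $[1,\infty)$. This product has no Borel--Moore homology, so restriction to $Z_{n,q}(U)$ is an isomorphism.

Fix disjoint balls $U_1,U_2$ centred on the line $x=0$. Then $Z_{n,q}(U_1\sqcup U_2)$ is the disjoint union of the $\fS_q$-spaces induced from the products $Z_{n_1,q_1}(U_1)\times Z_{n_2,q_2}(U_2)$. Restriction therefore defines a map
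\[
\Delta:E\to E\otimes E .
\]
Forgetting an ideal $I_a$ commutes with restriction and affects only one factor of each product. Thus $d$ is an odd coderivation for $\Delta$.

Next let $m_1,\dots,m_q,k_1,\dots,k_j$ be positive integers with sum $n$. Consider the following data:
\begin{itemize}
\item an ordered collection of disjoint clusters of these lengths, whose union has ideal $I$;
\item for $a\le q$, the ideal $I_a$ such that $I_a/I$ is the socle of the $a$-th cluster;
\item a functional $\phi$ on $A/I$ that kills every $I_a/I$.
\end{itemize}
Record also the supports of the last $j$ clusters, and let $\Gamma\subset Z_{n,q}\times(\CC^2)^j$ be the closure of the resulting locus. It is finite over its image in $Z_{n,q}$, and
\begin{equation}\label{eq:dim}
\dim\Gamma=(n+q+j)+(n-q)=2n+j.
\end{equation}

Let $\mathcal C=\Lambda[\epsilon_1,\epsilon_2,\dots]\otimes\QQ[p_1,p_2,\dots]$, with the usual coproduct for which the generators are primitive. Define a linear map $\Theta:\mathcal C\to E$ by sending $\epsilon_{m_1}\cdots\epsilon_{m_q}p_{k_1}\cdots p_{k_j}$ to the push-forward of $[\Gamma]$. This is well defined, because permuting the $m_a$ amounts to acting by $\fS_q$ on $Z_{n,q}$.

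\begin{proposition}\label{prop:basis}
The map $\Theta$ is an isomorphism compatible with the coproducts.
\end{proposition}

\begin{proof}
Over $U_1\sqcup U_2$, the variety $\Gamma$ is a disjoint union of products of varieties of the same kind, one for each distribution of the clusters between the two balls. So $\Theta$ respects the coproducts.

Suppose that $\Theta$ has a kernel, and take a nonzero homogeneous element of it with $n$ minimal. Its reduced coproduct is killed by $\Theta\otimes\Theta$ and involves only smaller $n$, so it vanishes. The element is then a multiple of $p_n$ or of $\epsilon_n$. Under the Thom isomorphisms, $\Theta(p_n)$ corresponds to $[P_n]$, and $\Theta(\epsilon_n)$ corresponds to a class on $H_{n-1,n}$ whose image under $f_*$ is $[P_n]$. Both are nonzero by Theorem \ref{thm:known}, a contradiction.

Thus $\Theta$ is injective. By Proposition \ref{prop:size}, its source and target have the same dimension for each $(n,q)$.
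\end{proof}

From now on we identify $E$ with $\mathcal C$. By \eqref{eq:dim}, the differential $d$ preserves both $n$ and the number $j$ of factors $p_k$.

\subsection{Collision of two clusters}

\begin{lemma}\label{lem:collision}
We have $d(\epsilon_mp_k)=k\,p_{m+k}$.
\end{lemma}

\begin{proof}
Inside the pull-back of $Y_n$ to $H_{n-1,n}$, the subbundle $X_n$ has normal bundle $\mathcal L^\vee$. Under the Thom isomorphisms, $d:E_{n,1}\to E_{n,0}$ is therefore
\[
\delta(\alpha)=f_*\big(c_1(\mathcal L^\vee)\cap\alpha\big).
\]

We compute $\delta$ equivariantly for the circle $T$ that rotates the coordinate $x$. Let $\tau$ be the equivariant Chern class of the representation $\CC x\subset A$. The two balls and all our cycles are $T$-invariant. By Theorem \ref{thm:known} and Proposition \ref{prop:basis},
\[
\bigoplus_nH_T^*(H_n)=\QQ[\tau][p_1,p_2,\dots],
\]
with the usual $\QQ[\tau]$-linear coproduct. The class $\delta(\epsilon_m)$ is primitive. The reduced coproduct of $\delta(\epsilon_mp_k)$ is $\delta(\epsilon_m)\otimes p_k+p_k\otimes\delta(\epsilon_m)$. Comparing degrees, we find rational numbers $\alpha_m$ and $\beta$ such that
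\begin{equation}\label{eq:ansatz}
\delta(\epsilon_m)=\alpha_m\tau p_m,\qquad
\delta(\epsilon_mp_k)=\alpha_m\tau\,p_mp_k+\beta\,p_{m+k}.
\end{equation}

To find them, restrict to the chart $V_n\subset H_n$ of ideals $(g(x),\,y-h(x))$, where $g$ is monic of degree $n$ and $\deg h<n$. Thus $V_n=\Sym^n\CC\times\CC^n$. Over $V_n$ the line $I'/I$ is spanned by a polynomial $g(x)/(x-a)$, which is monic of degree $n-1$. Hence $c_1^T(\mathcal L)=(n-1)\tau$ there.

The classes $p_m|_{V_m}$ and $p_mp_k|_{V_{m+k}}$ are pulled back from nonempty cones in the symmetric products of $\CC$. All weights of $T$ on these affine spaces have the same sign, so both classes are nonzero in $\QQ[\tau]$. The first equation of \eqref{eq:ansatz} now gives $\alpha_m=1-m$.

On $V_{m+k}$, the class $p_mp_k$ is the push-forward of the fundamental class of the affine space of triples $(a,a',h)$, where $g=(x-a)^m(x-a')^k$. The hyperplane $a=a'$ has equivariant normal class $-\tau$ and pushes forward to $p_{m+k}$. Thus $p_{m+k}=-\tau\,p_mp_k$ on this chart, and the second equation of \eqref{eq:ansatz} gives
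\[
1-m-k=(1-m)-\beta .
\]
So $\beta=k$. Setting $\tau=0$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:CE}
The complex $(E,d)$ is isomorphic to the Chevalley--Eilenberg complex of $L_1$ with coefficients in $\Sym(z\QQ[z])$, by $\epsilon_m\mapsto e_m$ and $p_k\mapsto z^k$.
\end{proposition}

\begin{proof}
A coderivation of $\mathcal C$ is determined by its projection to the primitive elements. Since $d$ preserves $n$ and $j$ and lowers $q$ by one, this projection has only two kinds of components:
\[
\epsilon_m\epsilon_{m'}\mapsto c_{m,m'}\,\epsilon_{m+m'},\qquad \epsilon_mp_k\mapsto k\,p_{m+k}.
\]
The equation $d^2=0$ says that the first is a Lie bracket on the span of the $\epsilon_m$ and that the second is a representation of it. The differential $d$ is then the associated Chevalley--Eilenberg differential.

In this representation $\epsilon_m$ acts as $z^{m+1}\partial_z$ acts on $z\QQ[z]$. These operators are linearly independent, so the bracket is that of $L_1$.
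\end{proof}

\section{Invariance of homology under collision of zeros}\label{sec:family}

\subsection{The family of Lie algebras}

For $r\ge2$ put
\[
R_r=\QQ[z_1,\dots,z_r],\qquad \Pi_r(z)=\prod_{a=1}^r(z-z_a),\qquad \fk_r=\Pi_r(z)R_r[z]\partial_z .
\]
Give each $z_a$ degree one. Then $\fk_r$ is a graded Lie algebra over $R_r$, and its fibre at the origin is $L_{r-1}$. Let
\[
C(r,m)=\Lambda^\bullet_{R_r}\fk_r\otimes_\QQ\Omega^{\otimes m}
\]
be its Chevalley--Eilenberg complex. The $q$-chains are the polynomials in $t_1,\dots,t_q$, in $z_1,\dots,z_r$ and in the $m$ variables of $\Omega^{\otimes m}$ that are skew in the $t_l$ and divisible by $\prod_l\Pi_r(t_l)$.

Let $v\in\fW$ act on $R_r$ by $\sum_av(z_a)\partial_{z_a}$, and on $R_r\otimes\Lambda^\bullet\fW\otimes\Omega^{\otimes m}$ by the tensor product action $\nabla_v$. Since $z-z_a$ divides $v(z)-v(z_a)$, the operator $\nabla_v$ preserves $C(r,m)$. It commutes with the differential. We extend $v\mapsto\nabla_v$ linearly over $R_r$.

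\begin{definition}
The pair $(r,m)$ is \emph{good} if, for every $q$, the module $H_q(C(r,m))$ is free of finite rank over $R_r$ and admits an injective, $R_r$-linear, $\fW$-equivariant map to $R_r^{\,e}$ for some $e$.
\end{definition}

For a good pair, homology commutes with base change, because the chains and the homology are both free.

\subsection{Trivial coefficients}

The cocycles in the next proof go back to Gelfand and Fuks \cite{Fu}, and the cycles are the stable cycles of \cite{GFF}. Compare also \cite{RF}.

\begin{proposition}\label{prop:base}
The pair $(r,0)$ is good.
\end{proposition}

\begin{proof}
Write $\omega(u_1,u_2)=u_1'u_2''-u_1''u_2'$, and define cochains with values in $R_r$ by
\[
\theta_a(u)=u'(z_a)\quad(1\le a\le r),\qquad
\gamma_a(u_1,u_2)=\int_{z_a}^{z_{a+1}}\omega(u_1,u_2)\,dz\quad(1\le a<r).
\]
The $\theta_a$ are cocycles killed by $\fW$. If $\operatorname{Wr}$ denotes the Wronskian, then
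\[
\omega([u_0,u_1],u_2)+\omega([u_1,u_2],u_0)+\omega([u_2,u_0],u_1)=\operatorname{Wr}(u_0,u_1,u_2)' .
\]
This identity shows that $\gamma_a$ is a cocycle. Applied with $u_0=v\in\fW$, it also gives
\[
(\nabla_v\gamma_a)(u_1,u_2)=\int_{z_a}^{z_{a+1}}\omega([u_1,u_2],v)\,dz,
\]
because the boundary terms cancel those coming from the motion of the endpoints. This is a coboundary. So pairing with the monomials of cohomological degree $q$ in the $\theta_a$ and $\gamma_a$ defines an equivariant map $\iota:H_q(C(r,0))\to R_r^{\,b_q}$. Here
\[
\sum_qb_qu^q=\frac{(1+u)^r}{(1-u^2)^{r-1}}=\frac{1+u}{(1-u)^{r-1}},
\]
so $b_q=\dim H_q(L_{r-1})$ by Theorem \ref{thm:gon}.

We claim that these monomials are linearly independent in the cohomology of the fibre at any rational point $z_1<\dots<z_r$. For a symmetric polynomial $\psi$, the chain
\[
\psi(t_1,\dots,t_q)\prod_{l<l'}(t_l-t_{l'})^3\prod_l\Pi_r(t_l)
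\]
is a cycle, since the differential involves only first derivatives along the diagonals. Evaluate on it the monomial $\prod_{a\in S}\theta_a\prod_a\gamma_a^{\kappa_a}$. The derivative in $\theta_a$ must fall on a factor $\Pi_r(t_l)$, and the three derivatives in $\gamma_a$ must fall on a factor $(t_l-t_{l'})^3$. The result is a nonzero constant times
\[
\int\psi\big((z_a)_{a\in S},s_1,s_1,\dots,s_p,s_p\big)\prod_i\Pi_r(s_i)^2\prod_{i<i'}(s_i-s_{i'})^{12}\prod_{i,\;a\in S}(s_i-z_a)^6\,ds,
\]
where $p=\sum\kappa_a$ and exactly $\kappa_a$ of the $s_i$ range over $(z_a,z_{a+1})$. This is integration against a nonzero measure on $\Sym^q[z_1,z_r]$. For different $(S,\kappa)$ these measures are carried by disjoint sets. Symmetric polynomials are dense in the continuous functions, so the claim follows.

The complex $C(r,0)$ is homotopy equivalent to a minimal complex of graded free modules, whose $q$-th term has rank $\dim H_q(L_{r-1})=b_q$. By the claim, its homology has dimension at least $b_q$ on a Zariski dense set of fibres. So the differential of the minimal complex is zero, and $H_q(C(r,0))$ is free of rank $b_q$. The claim also shows that $\iota$ is generically an isomorphism, so it is injective.
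\end{proof}

\subsection{Coefficients in differential forms}

Identify $z_{r+1}$ with the variable $w$ of the first factor of $\Omega^{\otimes(m+1)}$. The term of the differential in which a vector field acts on that factor is obtained by setting some $t_l$ equal to $w$ and applying $\partial_w$. It kills the chains divisible by $\prod_l(t_l-w)$. Hence $C(r+1,m)$ is a subcomplex of $C(r,m+1)$.

Let $v=\Pi_r\partial_z\in\fk_r$. Division by $z-w$ gives
\begin{equation}\label{eq:cone}
C(r,m+1)=C(r+1,m)\oplus v\wedge C(r+1,m).
\end{equation}
The action of $v$ on $C(r,m+1)$ restricts on $C(r+1,m)$ to the $R_r$-linear operator
\[
D=\nabla_v+\Pi_r'(w).
\]
By \eqref{eq:cartan}, the complex $C(r,m+1)$ is the mapping cone of $D$.

\begin{proposition}\label{prop:step}
All pairs $(r,m)$ with $r\ge2$ and $m\ge0$ are good. On $H_q(C(r+1,m))$, the operator $D$ is a split injection of $R_r$-modules.
\end{proposition}

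\begin{proof}
We use induction on $m$, starting from Proposition \ref{prop:base}. Assume that $(r+1,m)$ is good, and regard $N=H_q(C(r+1,m))$ as a submodule of $R_r[w]^e$. Write $\Pi=\Pi_r(w)$. By equivariance, $N$ is stable under $\Pi\partial_w$ and
\[
DF=\partial_w(\Pi F).
\]

Let $K\subset R_r^{\,e}$ be the submodule generated by the coefficients of the elements of $N$, viewed as polynomials in $w$. The module $N[\Pi^{-1}]$ is stable under $\partial_w$. Repeated differentiation shows that it contains all these coefficients. Thus
\begin{equation}\label{eq:sandwich}
N\subset K[w]\subset N[\Pi^{-1}].
\end{equation}

Let $\fm=(z_1,\dots,z_r)$. Since $N/\fm N$ is free over $\QQ[w]$, it embeds in its localisation at $w$. By \eqref{eq:sandwich} it therefore embeds in $(K/\fm K)[w]$. There $D$ acts as $F\mapsto\partial_w(w^rF)$, which is injective. A homogeneous map of bounded below graded free modules that is injective modulo $\fm$ is split injective. So $D$ is split injective for every $q$, and the mapping cone gives
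\[
H_q(C(r,m+1))=N/DN .
\]
This module is free over $R_r$. It has finite rank, because an injective homogeneous linear operator on the finitely generated graded $\QQ[w]$-module $N/\fm N$ has finite-dimensional cokernel.

Now define
\[
\iota:N/DN\to R_r^{\,e(r-1)},\qquad F\mapsto\Big(\int_{z_a}^{z_{a+1}}F\,dw\Big)_{1\le a<r}.
\]
This is well defined because $\Pi$ vanishes at the endpoints. A field $u\in\fW$ acts on the source by $F\mapsto\sum_{a\le r}u(z_a)\partial_{z_a}F+\partial_w(u(w)F)$. Differentiation under the integral sign shows that $\iota$ is equivariant.

The source is free, so we may check injectivity after tensoring with the fraction field of $R_r$. If $\iota(F)=0$, then $F$ has a primitive $G\in K[w]$ that vanishes at every $z_a$. It suffices to show that $G/\Pi\in N$, which is a local condition on the $w$-line. Away from the points $z_a$ it holds by \eqref{eq:sandwich}. At $z_a$, put $s=w-z_a$. The localisation of $N$ at this point is stable under $s\partial_s$, so it contains each homogeneous component $F_is^i$ of the polynomial $F$. It therefore contains $G/s=\sum F_is^i/(i+1)$. As $\Pi/s$ is a unit at $z_a$, we are done.
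\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
By Proposition \ref{prop:basis}, the space $E_{n,q}$ is spanned by algebraic cycles. So the term $E^2_{q,s}$ in Lemma \ref{lem:ss} is pure of weight $-s$ and of Tate type. All later differentials change $s$, and hence vanish.

By \eqref{eq:dim} and Proposition \ref{prop:CE}, the only possible nonzero terms are
\[
E^2_{q,\,4n+2j}=H_q\big(L_1,\Sym^j(z\QQ[z])\big)_{(n)}.
\]
Poincar\'e duality on the smooth variety $G_n$, of dimension $3n$, places this term in cohomological degree $2(n-j)-q$ and weight $2(n-j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
For $0\le i\le j$, let $C^{(i)}$ be the specialisation of $C(i+2,j-i)$ at $z_1=z_2=0$. The inclusions of Section \ref{sec:family} give
\[
C^{(j)}\subset\dots\subset C^{(0)}=\Lambda^\bullet L_1\otimes\Omega^{\otimes j}.
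\]
Let $w_1,\dots,w_j$ be the variables of $\Omega^{\otimes j}$, let $R=\QQ[w_1,\dots,w_j]$, and put $v_i=z^2\prod_{a<i}(z-w_a)\partial_z$. By \eqref{eq:cone}, we have $C^{(i-1)}=C^{(i)}\oplus v_i\wedge C^{(i)}$, and this is the cone of an operator $D_i$ on $C^{(i)}$. By Proposition \ref{prop:step} and base change, $D_i$ is injective on homology.

Filter $C^{(0)}$ by $F_p=\Lambda^{\le p}L_1\wedge C^{(j)}$. The action of $L_1$ preserves $C^{(j)}$, so by \eqref{eq:cartan} each $F_p$ is a subcomplex. It is stable under $R$, $L_1$ and $\fS_j$. The quotient of $R\otimes L_1$ by $z^2\prod_a(z-w_a)R[z]\partial_z$ is free over $R$, with basis either $e_1,\dots,e_j$ or $v_1,\dots,v_j$.

The first basis shows that the spectral sequence of the filtration has
\[
E^1_{p,q}=\Lambda^p\langle e_1,\dots,e_j\rangle\otimes H_q(C^{(j)}),
\]
with $\fS_j$ acting only on the second factor. The second basis shows that the induced filtrations satisfy
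\[
F_pC^{(i-1)}=F_pC^{(i)}\oplus v_i\wedge F_{p-1}C^{(i)}.
\]
The operator $D_i$ preserves the filtration, since it is an $R$-linear combination of the identity and of operators from $L_1$. Hence each row of $E^1(C^{(i-1)})$ is the cone of $D_i$ on the corresponding row of $E^1(C^{(i)})$.

We claim that $E^2(C^{(i)})$ is concentrated in the column $p=0$. This is clear for $i=j$. If it holds for $i$, that column is $H_*(C^{(i)})$, on which $D_i$ is injective. So it holds for $i-1$.

For $i=0$ we obtain that $E^1_{\bullet,q}$ is an $\fS_j$-equivariant resolution of $H_q(L_1,\Omega^{\otimes j})$. By Proposition \ref{prop:base}, the $R$-module $H_q(C^{(j)})$ is free. Its fibre at the origin is $H_q(L_{j+1})$, shifted by the degree $j$ of $dw_1\otimes\dots\otimes dw_j$, and $\fS_j$ acts trivially on this fibre. Let $h(t)$ be the Hilbert series of $H_q(L_{j+1})$. Taking invariants in the resolution, we find that $H_q(L_1,\Sym^j\Omega)$ has Hilbert series
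\[
\prod_{m=1}^j(1-t^m)\cdot\frac{t^j\,h(t)}{\prod_{m=1}^j(1-t^m)}=t^jh(t).
\]
Since $\Omega\cong z\QQ[z]$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Tate property and (1) follow from Theorems \ref{thm:geo}, \ref{thm:alg} and \ref{thm:gon}, with $w=n-j$.

For (2), note first that $q=0$ contributes only $H^0$. For $q=1$ there is one class of degree $2w-1$ for each $w\le n$ with $(n+1)/2\le w\le(2n+2)/3$. The least such $w$ is $\lfloor n/2\rfloor+1$. For $q\ge2$ we have $w\ge q(j+1)+3\binom q2$, so the degree $2w-q=n+(w-j-q)$ is at least $n+3$.

For (3), every weight $2w$ that occurs in positive degree has $w\ge j+1$, that is, $2w\ge n+1$. So the tensor square of the reduced cohomology has only weights greater than $2n$, while $H^*(G_n)$ has only weights at most $2n$. The cup product is a morphism of mixed Hodge structures, and therefore vanishes on this tensor square.

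For (4), take $j=0$. The only $1$-main sequences with $q\ge1$ terms are $(1,4,\dots,3q-2)$ and $(2,5,\dots,3q-1)$. Their sums are the pentagonal numbers, which are all distinct.
\end{proof}

\section{Explicit formulas for the mixed Hodge polynomials}\label{sec:explicit}

Write $(a;\xi)_q=\prod_{i=0}^{q-1}(1-a\xi^i)$, and put
\[
M_n(u,v)=\sum_{i,w}\dim\gr^W_{2w}H^i(G_n)\,u^iv^w,\qquad M_0=1.
\]

\begin{corollary}\label{cor:series}
With $\xi=u^2vt$,
\[
\sum_{n\ge0}M_n(u,v)\,t^n=\sum_{j\ge0}t^j\left(1+\sum_{q\ge1}u^{-q}\,\xi^{\,q(j+1)+3\binom q2}\,\frac{(\xi^{j+1};\xi)_{q-1}\,(1-\xi^{j+2q})}{(\xi;\xi)_q}\right).
\]
\end{corollary}

\begin{proof}
Subtract $k+3(a-1)$ from the $a$-th term of a $k$-main sequence with $q\ge1$ terms. If $i_1=k$, what remains is a partition in a $(q-1)\times(k-1)$ box. If $i_1>k$, subtracting one more from each term leaves a partition in a $q\times(k-1)$ box. Counted by their sums, these sequences therefore have generating function
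\[
\xi^{\,qk+3\binom q2}\left(\frac{(\xi^k;\xi)_{q-1}}{(\xi;\xi)_{q-1}}+\xi^q\frac{(\xi^k;\xi)_q}{(\xi;\xi)_q}\right)
=\xi^{\,qk+3\binom q2}\,\frac{(\xi^k;\xi)_{q-1}(1-\xi^{k+2q-1})}{(\xi;\xi)_q}.
\]
Now apply Theorem \ref{thm:main}(1) with $k=j+1$.
\end{proof}

Setting $v=1$ gives the Poincar\'e polynomials. The first ten are as follows.
\[
\begin{array}{c|l@{\qquad}c|l}
n&M_n(u,1)&n&M_n(u,1)\\ \hline
1&1+u&6&1+u^7\\
2&1+u^3&7&1+u^7+u^9+u^{12}\\
3&1+u^3&8&1+u^9+u^{11}+u^{12}\\
4&1+u^5&9&1+u^9+u^{11}+u^{14}\\
5&1+u^5+u^7+u^8&10&1+u^{11}+u^{13}+u^{16}
\end{array}
\]

\begin{thebibliography}{CCMM}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Br]{Br} R. W. Brockett, \emph{Some geometric questions in the theory of linear systems}, IEEE Trans. Automat. Control 21 (1976).

\bibitem[Ch]{Ch} J. Cheah, \emph{Cellular decompositions for nested Hilbert schemes of points}, Pacific J. Math. 183 (1998).

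\bibitem[CCMM]{CCMM} F. R. Cohen, R. L. Cohen, B. M. Mann and R. J. Milgram, \emph{The topology of rational functions and divisors of surfaces}, Acta Math. 166 (1991).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[ES87]{ES87} G. Ellingsrud and S. A. Str{\o}mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987).

\bibitem[ES98]{ES98} G. Ellingsrud and S. A. Str{\o}mme, \emph{An intersection number for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem[FF]{FF} B. L. Feigin and D. B. Fuks, \emph{Homology of the Lie algebra of vector fields on the line}, Funct. Anal. Appl. 14 (1980).

\bibitem[Fo]{Fo} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968).

\bibitem[Fu]{Fu} D. B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, 1986.

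\bibitem[GFF]{GFF} I. M. Gelfand, B. L. Feigin and D. B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras and Laplace operators}, Funct. Anal. Appl. 12 (1978).

\bibitem[Go]{Go} L. V. Goncharova, \emph{Cohomology of Lie algebras of formal vector fields on the line}, Funct. Anal. Appl. 7 (1973).

\bibitem[GM]{GM} V. Goryunov and D. Mond, \emph{Vanishing cohomology of singularities of mappings}, Compositio Math. 89 (1993).

\bibitem[Gr]{Gr} I. Grojnowski, \emph{Instantons and affine algebras I: the Hilbert scheme and vertex operators}, Math. Res. Lett. 3 (1996).

\bibitem[HJNY]{HJNY} M. Hoyois, J. Jelisiejew, D. Nardin and M. Yakerson, \emph{Hermitian K-theory via oriented Gorenstein algebras}, J. Reine Angew. Math. 793 (2022).

\bibitem[Ji]{Ji} Q. Jiang, \emph{On the Chow theory of projectivizations}, J. Inst. Math. Jussieu 22 (2023).

\bibitem[Le]{Le} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999).

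\bibitem[MN]{MN} D. Maulik and A. Negu\c{t}, \emph{Lehn's formula in Chow and conjectures of Beauville and Voisin}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[Mo]{Mo} B. Mourrain, \emph{Polynomial-exponential decomposition from moments}, Found. Comput. Math. 18 (2018).

\bibitem[Na]{Na} H. Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann. of Math. 145 (1997).

\bibitem[NY]{NY} H. Nakajima and K. Yoshioka, \emph{Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula}, J. Algebraic Geom. 20 (2011).

\bibitem[RF]{RF} V. S. Retakh and B. L. Feigin, \emph{On the cohomology of certain Lie algebras and superalgebras of vector fields}, Russian Math. Surveys 37 (1982).

\bibitem[Se]{Se} G. Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979).

\bibitem[We]{We} F. V. Weinstein, \emph{Filtering bases: a tool to compute cohomologies of abstract subalgebras of the Witt algebra}, Adv. Soviet Math. 17, Amer. Math. Soc., 1993.

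\end{thebibliography}

\end{document}
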